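\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\bydef}{:=}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
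\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Cent}{Cent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Graded-division algebras over local and global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahturin, Elduque and Kochetov reduced the classification of finite-dimensional graded-division algebras to three problems, the last of which concerns Galois descent, and solved them over the real numbers for abelian groups. For any field and any finite group, we replace the three problems by the computation of one abelian group, and we compute this group for all local and global fields, in every characteristic. Over a global field we obtain a graded version of the Albert--Brauer--Hasse--Noether theorem, with a reciprocity law and an exact formula for the number of algebras that share the same local invariants. The Hasse principle already fails for $\ZZ_4$-gradings over $\QQ$. Over a number field $\FF$, its failure for $G$-gradings is bounded if and only if, for every prime $p$, the Sylow $p$-subgroups of $G$ are abelian and their exponent $p^k$ satisfies $\mu_{p^k}\subset\FF(\mu_p)$. For abelian $G$, this condition is equivalent to the Hasse principle itself.
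\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\FF$ and a group $G$, with identity element $e$. All algebras in this paper are associative, unital and finite-dimensional. An algebra $\cD$ is \emph{$G$-graded} if it is given as a direct sum of subspaces $\cD_g$, $g\in G$, with $\cD_g\cD_h\subset\cD_{gh}$, and a \emph{graded-isomorphism} is an isomorphism that respects these subspaces. For a subgroup $H$, we write $\cD_H\bydef\bigoplus_{h\in H}\cD_h$. If the nonzero elements of each $\cD_g$ are invertible, then $\cD$ is a \emph{graded-division algebra}, and its \emph{support} $T=\{g\mid\cD_g\ne0\}$ is a finite subgroup of $G$. These algebras play the role of coefficients in the graded Wedderburn theorem \cite[Theorem 2.6]{EKbook}. Enlarging the ground field if necessary, we will always take them to be \emph{graded-central}, which means that $Z(\cD)\cap\cD_e=\FF$.

Bahturin, Elduque and Kochetov \cite{BEK} showed that $\LL=Z(\cD_e)$ is a Galois extension of $\FF$, that conjugation by homogeneous elements gives an epimorphism $\theta:T\to\Gal(\LL/\FF)$, and that, for $K=\ker\theta$,
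\begin{equation}\label{eq:DK}
\cD_K\simeq\cD_e\ot_\LL\cC,\quad\text{where }\cC\bydef\Cent_\cD(\cD_e)\simeq\LL^\tau K
\end{equation}
is a twisted group algebra. Their main theorem reduces the classification of $\cD$ to that of central division algebras over $\LL$ ({\sc CP1}), of twisted group algebras over $\LL$ ({\sc CP2}), and of certain Galois descent data on a matrix algebra over $\cD_e\ot_\LL\cC$ ({\sc CP3}). They carried out {\sc CP3} for real closed $\FF$ and abelian $T$.

For abelian groups, Elduque and Kochetov \cite{EK} later gave a classification over any field, in terms of the Brauer group and noncommutative Galois extensions, and made it explicit over finite fields (see also \cite{DMGK} for matrix algebras over finite fields). For arbitrary groups, the available descriptions are those of Karrer \cite{Kar} and Schnabel \cite{Sch}. There one fixes $\cD_e$ and an outer action of $T$ on it, has to decide whether an obstruction in $H^3(T,\LL^\times)$ vanishes, and then has to find certain orbits in $H^2(T,\LL^\times)$; the real case is treated as an application. Aljadeff and Karasik \cite{AK} determined which graded-simple algebras have a graded-division form over \emph{some} field, and \cite{AHK} studies forms that are division algebras.

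Here we give a classification by arithmetic invariants over any given local or global field, with no restriction on the finite group $T$ or on the characteristic. As in \cite{BEK}, the pair $(\LL,\theta)$ is regarded as given. We call $\cD$ \emph{marked} if an identification of $Z(\cD_e)$ with $\LL$ has been chosen; for abelian $T$ this choice makes no difference. Over any field, the marked graded-division algebras with given $(\LL,\theta)$ form an abelian group. It is built from $\Br(\FF)$, the Schur multiplier of $K$, and the Galois cohomology of the dual $\wh A$ of $A=K/[K,K]$ (Section \ref{se:gen}). Over a local field we determine this group by means of a generalized Hasse invariant, and count the algebras with prescribed $\cD_e$ (Section \ref{se:local}).

Over a global field we find which families of local invariants occur, and we prove that each family that occurs belongs to exactly
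\[
|\Sha^1(\FF,\wh A)|\cdot\frac{\prod_v o(\ve_v)}{o(\ve)\,|\wh A(\FF)\ve|}
\]
marked algebras (Theorem \ref{th:global}). Here $\ve\in H^2(\FF,A)$ comes from the group extension $T/[K,K]$, the $\ve_v$ are its localizations, $o(\cdot)$ denotes order, and $\wh A(\FF)\ve\subset\Br(\FF)$ consists of the images of $\ve$ under the rational characters of $A$. As an application, we determine all pairs $(\FF,G)$ for which marked $G$-graded-division algebras satisfy the Hasse principle (Theorem \ref{th:hasse}). Over $\QQ$, for instance, it holds if and only if all Sylow subgroups of $G$ are elementary abelian. If the markings are forgotten, the same criterion decides the Hasse principle for abelian $G$, and it decides whether the failure of the principle is bounded for any $G$ with $\chr\FF\nmid|G|$.

The methods have several sources. Theorem \ref{th:group} is a graded variant of the classical description of the Brauer group by crossed products. The group that appears there is a close relative of the equivariant Brauer group of Fr\"ohlich and Wall \cite{FW} and of Turull's Brauer--Clifford group \cite{Tur}, and a cohomological description of relative equivariant Brauer groups was given by Cegarra and Garz\'on \cite{CG}. It can also be viewed as the Brauer group of a finite gerbe, an object studied in \cite{DEZ} in connection with rational points. Our Hasse invariant is modeled on the duality between Brauer groups and zero-cycles \cite{Lic,vH}, and rests on Tate's duality theorems. To our knowledge, Theorems \ref{th:local}, \ref{th:global} and \ref{th:hasse} are new, apart from the classical extreme cases $K=\{e\}$ and $K=T$. The formula above and the criterion for the Hasse principle appear to be new for abelian groups as well.

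\section{General case}\label{se:gen}

In this section $\FF$ is arbitrary and $T$ is a finite group. Let $\FF_s$ be a separable closure of $\FF$. We write $\Gamma_\KK$ for the absolute Galois group of a field $\KK$, and $\Gamma=\Gamma_\FF$. A \emph{type} is a pair $(\LL,\theta)$, where $\LL\subset\FF_s$ is a finite Galois extension of $\FF$ and $\theta$ is an epimorphism from $T$ onto $Q\bydef\Gal(\LL/\FF)$. We fix a type and put $K=\ker\theta$.

\subsection{Marked algebras}

\begin{definition}
A \emph{marked algebra} of type $(\LL,\theta)$ is a $T$-graded $\FF$-algebra $\cR$, with $\cR_e$ simple and with an invertible element in every $\cR_t$, together with an identification $Z(\cR_e)=\LL$ over $\FF$ such that $r\lambda=\theta(t)(\lambda)r$ for all $r\in\cR_t$ and $\lambda\in\LL$. A \emph{marked isomorphism} is a graded-isomorphism that is the identity on $\LL$. After extension of scalars to a field $\KK$, we use the same term for graded-isomorphisms that are the identity on $\LL\ot_\FF\KK$.
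\end{definition}

By \cite[Lemma 2.1]{BEK}, every graded-division algebra with support $T$ can be marked. It determines $\LL$, and it determines $\theta$ up to an inner automorphism of $Q$.

Central simple $\FF$-algebras will carry the trivial grading. In particular, $M_n(\cD)=\cD\ot_\FF M_n(\FF)$ has components $M_n(\cD_t)$. Let $\cR$ be a marked algebra, write $\cR_e=M_n(\Delta)$ with $\Delta$ a division algebra, and let $\cD$ be the centralizer of the matrix units in $\cR$. Any two systems of $n\times n$ matrix units in $\cR_e$ are conjugate, so every $\cD_t$ contains an invertible element. Hence $\cR=M_n(\cD)$, where $\cD$ is a marked graded-division algebra. Since $\cD\simeq f\cR f$ for any primitive idempotent $f\in\cR_e$, it is unique up to marked isomorphism. We call two marked algebras \emph{similar} if they yield the same $\cD$. Thus $f\cR f$ is similar to $\cR$ for any nonzero idempotent $f\in\cR_e$, and similar algebras of equal dimension are marked-isomorphic.

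For a finite Galois extension $\EE/\FF$ with $\LL\subset\EE\subset\FF_s$, let
\[
T_\EE\bydef\{(t,\sigma)\in T\times\Gal(\EE/\FF)\mid\theta(t)=\sigma|_\LL\},
\]
acting on $\EE$ through the second component. Note that $T_\LL=T$. For $c\in Z^2(T_\EE,\EE^\times)$, consider the crossed product
\[
(\EE,c)\bydef\bigoplus_{\pi\in T_\EE}\EE X_\pi,\qquad X_\pi\lambda=\pi(\lambda)X_\pi,\quad X_\pi X_\rho=c(\pi,\rho)X_{\pi\rho},
\]
and give $\EE X_{(t,\sigma)}$ degree $t$. The identity component is a classical crossed product for $\EE/\LL$, so $(\EE,c)$ is a marked algebra, of dimension $|K|[\EE:\FF]^2$.

\begin{lemma}\label{lm:iso}
Let $\KK/\FF$ be a field extension. Then $(\EE,c)\ot_\FF\KK$ and $(\EE,c')\ot_\FF\KK$ are marked-isomorphic if and only if $c$ and $c'$ have the same class in $H^2(T_\EE,(\EE\ot_\FF\KK)^\times)$.
\end{lemma}

\begin{proof}
If the classes agree, rescale the $X_\pi$. For the converse, recall that any two embeddings of an \'etale algebra of dimension $n$ in a central simple algebra of degree $n$ are conjugate. Apply this to each simple factor of the identity component. We see that a marked isomorphism, composed with conjugation by a suitable unit of degree $e$, becomes the identity on $\EE\ot_\FF\KK$. This subalgebra is its own centralizer in the identity component. Hence $X_\pi$ is sent to $b_\pi X'_\pi$ with $b_\pi\in(\EE\ot_\FF\KK)^\times$, and $c/c'$ is the coboundary of $b$.
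\end{proof}

\begin{lemma}\label{lm:crossed}\leavevmode
\begin{enumerate}
\item[(i)] Every marked algebra is similar to some $(\EE,c)$.
\item[(ii)] If $\EE\subset\EE'$ and $c'$ is the inflation of $c$, then $(\EE',c')$ is similar to $(\EE,c)$.
\item[(iii)] If $\cA$ is the central simple $\FF$-algebra defined by $a\in Z^2(\Gal(\EE/\FF),\EE^\times)$, then $(\EE,c)\ot_\FF\cA$ is similar to $(\EE,ca)$, where $a$ is inflated to $T_\EE$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $\EE$ that splits the central simple $\LL$-algebra $\cR_e$. Replacing $\cR$ by a similar algebra, we may assume that $\EE$ is a self-centralizing subfield of $\cR_e$. Let $\pi=(t,\sigma)\in T_\EE$ and let $X\in\cR_t$ be invertible. The embedding $\lambda\mapsto X\sigma^{-1}(\lambda)X^{-1}$ of $\EE$ in $\cR_e$ is $\LL$-linear, so it is conjugation by some $b\in\cR_e^\times$. Then $X_\pi\bydef b^{-1}X\in\cR_t$ induces $\sigma$ on $\EE$. The elements $c(\pi,\rho)\bydef X_\pi X_\rho X_{\pi\rho}^{-1}$ of $\cR_e$ centralize $\EE$, so they lie in $\EE^\times$. The $X_{(e,\sigma)}$ form an $\EE$-basis of $\cR_e$, and $\cR_t=\cR_eX_{(t,\sigma)}$. Therefore $\cR=(\EE,c)$.

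(ii) Put $\cR=(\EE,c)$ and $m=[\EE':\EE]$. The right $\cR$-module $\EE'\ot_\EE\cR$ has a basis of $m$ elements of degree $e$. For $\pi'\in T_{\EE'}$ with image $\pi\in T_\EE$, let $\lambda X_{\pi'}$ act on this module by $\mu\ot r\mapsto\lambda\pi'(\mu)\ot X_\pi r$. We get a homomorphism of graded algebras $(\EE',c')\to M_m(\cR)$ that is the identity on $\LL$. It is injective on the simple identity component, hence on all components, and the dimensions agree.

(iii) Write $\cA=\bigoplus_\sigma\EE Y_\sigma$, and let $f\in\EE\ot_\FF\EE$ be the primitive idempotent with $f(\lambda\ot1)=f(1\ot\lambda)$ for all $\lambda$. Conjugation by $X_{(t,\sigma)}\ot Y_{\sigma'}$ fixes $f$ if $\sigma=\sigma'$, and takes it to an orthogonal idempotent otherwise. So $f((\EE,c)\ot_\FF\cA)f$ has the $\EE$-basis $f(X_{(t,\sigma)}\ot Y_\sigma)$, whose cocycle is $ca$.
\end{proof}

For each field extension $\KK/\FF$, choose an $\FF$-embedding $\FF_s\to\KK_s$. It gives homomorphisms $\Gamma_\KK\to\Gamma\to Q$, and we define
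\[
\Pi(\KK)\bydef T\times_Q\Gamma_\KK\quad\text{and}\quad B(\KK)\bydef H^2(\Pi(\KK),\KK_s^\times).
\]
The profinite group $\Pi\bydef\Pi(\FF)$ is an extension of $\Gamma$ by $K$, and it contains $K\times\Gamma_\LL$. By Shapiro's lemma and Hilbert's Theorem 90, $H^2(T_\EE,(\EE\ot_\FF\KK)^\times)$ is a subgroup of $B(\KK)$, and $B(\FF)$ is the union of the groups $H^2(T_\EE,\EE^\times)$. We write cohomology additively and denote the natural map $B(\FF)\to B(\KK)$ by $x\mapsto x_\KK$. If $\cR$ is similar to $(\EE,c)$, we let $[\cR]\in B(\FF)$ be the class of $c$.

\begin{theorem}\label{th:group}
The map $\cD\mapsto[\cD]$ is a bijection from the set of marked graded-division algebras of type $(\LL,\theta)$, up to marked isomorphism, onto $B(\FF)$. Moreover:
\begin{enumerate}
\item[(a)] For a central simple $\FF$-algebra $\cA$, the difference $[\cD\ot_\FF\cA]-[\cD]$ is the image of $[\cA]$ under the inflation $\Br(\FF)\to B(\FF)$.
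\item[(b)] The restriction of $[\cD]$ to $K\times\Gamma_\LL$ is the sum of the inflations of $[\tau]\in H^2(K,\LL^\times)$ and $[\cD_e]\in\Br(\LL)$, with $\tau$ as in \eqref{eq:DK}.
\item[(c)] Marked algebras $\cR$ and $\cR'$ of equal dimension become marked-isomorphic over $\KK$ if and only if $[\cR]_\KK=[\cR']_\KK$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas \ref{lm:iso} (with $\KK=\FF$) and \ref{lm:crossed} show that the map is well defined and bijective, and they give (a).

For (b), let $(\EE,c)=M_n(\cD)$. The centralizer of the identity component is $\cC=\bigoplus_{k\in K}\LL Z_k$. For $k\in K$ and $\sigma\in\Gal(\EE/\LL)$, we may take $X_{(k,\sigma)}=Z_kX_{(e,\sigma)}$, and the cocycle then factors as claimed.

For (c), observe that a marked isomorphism $M_n(\cR)\ot_\FF\KK\to M_n(\cR')\ot_\FF\KK$ sends the matrix unit $e_{11}$ to an idempotent that has the same rank as $e_{11}$ in every simple factor of the identity component. After a conjugation it fixes $e_{11}$, and so restricts to a marked isomorphism $\cR\ot_\FF\KK\to\cR'\ot_\FF\KK$. We may therefore replace $\cR$ and $\cR'$ by similar algebras $(\EE,c)$ and $(\EE,c')$, and apply Lemma \ref{lm:iso}.
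\end{proof}

Thus the data of {\sc CP1} and {\sc CP2} are obtained by restriction to $K\times\Gamma_\LL$, and the (marked) forms sought in {\sc CP3} are the fibers of this restriction.

\begin{remark}\label{re:unmark}
A graded-isomorphism between two marked algebras of type $(\LL,\theta)$ induces on $\LL$ an element $\theta(t)$ of $Z(Q)$. Comparing it with conjugation by a unit of degree $t$, we see that the graded-isomorphism classes are the orbits of $Z(Q)$ in $B(\FF)$, where $\theta(t)$ acts through the automorphism $(s,\sigma)\mapsto(tst^{-1},\sigma)$ of $\Pi$.
\end{remark}

\begin{lemma}\label{lm:abelian}
If $T$ is abelian, then two marked algebras of type $(\LL,\theta)$ that are graded-isomorphic over $\KK$ are marked-isomorphic over $\KK$.
\end{lemma}

\begin{proof}
A graded-isomorphism induces an automorphism $z$ of $\LL\ot_\FF\KK$ that commutes with $Q$. The group $Q$ permutes the primitive idempotents of $\LL\ot_\FF\KK_s$ regularly, and a regular abelian permutation group is its own centralizer. So $z=\theta(t)$ for some $t\in T$. As $T$ is abelian, conjugation by a unit of degree $t^{-1}$ preserves the grading, and it cancels $z$.
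\end{proof}

\subsection{Invariants}

Consider the finite $Q$-modules
\[
A\bydef H_1(K,\ZZ)=K/[K,K]\quad\text{and}\quad M\bydef H_2(K,\ZZ).
\]
Let $\wt W$ be a free resolution of $\ZZ$ over $\ZZ T$, with $\wt W_0=\ZZ T$. The complex of $Q$-modules $W\bydef\ZZ\ot_{\ZZ K}\wt W$ computes the homology of $K$, so there are exact sequences
\begin{gather}
0\to A\to W_1/\partial W_2\to W_0\to\ZZ\to0,\label{eq:eps}\\
0\to M\to W_2/\partial W_3\to\ker(\partial|_{W_1})\to A\to0.\label{eq:eta}
\end{gather}
Let $\eta\in\Ext^2_Q(A,M)$ be the class of \eqref{eq:eta}. The class of \eqref{eq:eps} in $H^2(Q,A)$ is, up to sign, that of the group extension $T/[K,K]$. Indeed, $W_1/\partial W_2=I_T/I_KI_T$, where $I$ denotes the augmentation ideal. If $s:Q\to T$ is a section and $u_q=s(q)-1$, then
\[
u_q+qu_{q'}-u_{qq'}\equiv s(q)s(q')s(qq')^{-1}-1\pmod{I_KI_T}.
\]
We denote by $\ve_\KK\in H^2(\KK,A)$ the pullback of this extension class to $\Gamma_\KK$, and put $\ve=\ve_\FF$. In particular, $\ve_\KK=0$ if and only if $\Gamma_\KK\to Q$ lifts to a continuous homomorphism $\Gamma_\KK\to T/[K,K]$.

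Let $Y$ be a discrete $\Gamma$-module, with an injective resolution $I^\bullet$. We have $\Ext^j_\Pi(\ZZ T,I^i)=H^j(\Gamma_\LL,I^i)=0$ for $j>0$. So the double complex $\Hom_\Pi(\wt W,I^\bullet)=\Hom_\Gamma(W,I^\bullet)$ gives
\[
H^i(\Pi,Y)=\Ext^i_\Gamma(W,Y),
\]
where $\Ext$ is taken in the derived category of discrete $\Gamma$-modules. Let $N$ be the complex $[W_1/\partial W_2\to W_0]$, with $W_0$ in degree $0$. The kernel of $W\to N$ has its lowest homology, $M$, in degree $2$, and \eqref{eq:eps} gives a triangle $A[1]\to N\to\ZZ\to A[2]$. We obtain exact sequences
\begin{gather}
0\to\Ext^2_\Gamma(N,Y)\to H^2(\Pi,Y)\to\Hom_\Gamma(M,Y)\xrightarrow{\omega}\Ext^3_\Gamma(N,Y),\label{eq:first}\\
\Ext^{i-2}_\Gamma(A,Y)\xrightarrow{\ve}H^i(\Gamma,Y)\to\Ext^i_\Gamma(N,Y)\to\Ext^{i-1}_\Gamma(A,Y)\xrightarrow{\ve}H^{i+1}(\Gamma,Y),\label{eq:second}
\end{gather}
in which the arrows labeled $\ve$ are Yoneda products. The image of $\omega(\alpha)$ in $\Ext^2_\Gamma(A,Y)$ is $\pm\alpha\circ\eta$. The same construction applies to $\Gamma_\KK\to Q$, surjective or not, and it is natural in both the group and the module. Taking the trivial group in place of $\Gamma$, we see that the middle map of \eqref{eq:first} is restriction to $K$ followed by evaluation on $2$-cycles.

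By Theorem \ref{th:group}(b), this map sends $[\cD]$ to the homomorphism
\[
\alpha(\cD)\in\Hom_Q(M,\LL^\times)=\Hom_\Gamma(M,\FF_s^\times)
\]
induced by $\tau$. It records the graded-isomorphism class of $\cC$ over an algebraic closure of $\LL$. For abelian $K$, it is the commutation bicharacter $\beta$ of \cite{BEK}. We introduce the notation
\[
B_0(\KK)\bydef\Ext^2_{\Gamma_\KK}(N,\KK_s^\times)\subset B(\KK),\qquad H^i(\KK,\wh A)\bydef\Ext^i_{\Gamma_\KK}(A,\KK_s^\times),
\]
and $\wh A(\KK)\bydef H^0(\KK,\wh A)$. If $\chr\FF\nmid|A|$, the groups $H^i(\KK,\wh A)$ are the usual Galois cohomology groups of $\wh A=\Hom(A,\KK_s^\times)$. Putting $Y=\FF_s^\times$ in \eqref{eq:first} and \eqref{eq:second}, we arrive at the following.

\begin{theorem}\label{th:general}
Let $\FF$ be any field. A homomorphism $\alpha\in\Hom_Q(M,\LL^\times)$ has the form $\alpha(\cD)$ if and only if $\omega(\alpha)=0$. In that case, the marked graded-division algebras with invariant $\alpha$ form a coset of $B_0(\FF)$. There is an exact sequence
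\begin{equation}\label{eq:B0}
0\to\Br(\FF)/\wh A(\FF)\ve\to B_0(\FF)\to H^1(\FF,\wh A)\xrightarrow{\ve}H^3(\Gamma,\FF_s^\times).
\end{equation}
If $H^3(\Gamma,\FF_s^\times)=0$, then $\omega(\alpha)=0$ if and only if $\alpha\circ\eta=0$ in $H^2(\FF,\wh A)$.\qed
\end{theorem}

The last hypothesis holds for finite, real closed, local and global fields (for the global case, see \cite[Section I.4]{Mil} or \cite[Chapter VIII]{NSW}).

\begin{remark}
Let $\FF=\RR$, $\LL=\CC$, and let $T$ be abelian. Then $H^1(\RR,\wh A)=\Ext_\ZZ(K,\RR^\times)$ is dual to the $2$-torsion subgroup of $K$. The group $\Br(\RR)/\wh A(\RR)\ve$ has order $2$ if $K$ is a direct summand of $T$, and is trivial otherwise. These two groups account for the quadratic form $\mu$ and the sign $\delta$ in \cite[Section 4]{BEK}.
\end{remark}

\section{The local case}\label{se:local}

The classical Hasse invariant is an element of $\QQ/\ZZ$, that is, a character of $\ZZ$. In the graded setting, $\ZZ$ has to be replaced by the hypercohomology group
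\[
\Lambda(\KK)\bydef H^0(\Gamma_\KK,N)=\Ext^0_{\Gamma_\KK}(\ZZ,N).
\]
Our triangle gives an exact sequence
\begin{equation}\label{eq:Lambda}
0\to H^1(\KK,A)\to\Lambda(\KK)\to o(\ve_\KK)\ZZ\to0,
\end{equation}
and the Yoneda product gives a pairing $B_0(\KK)\times\Lambda(\KK)\to\Br(\KK)$. For an abelian group $U$, we write $U^*=\Hom(U,\QQ/\ZZ)$.

It is convenient to treat local and global duality together. Let $\KK\supset\FF$ be a local field (possibly $\RR$ or $\CC$) or a global field. Put $Y=\KK_s^\times$ in the first case. In the second, let $Y$ be the direct limit of the id\`ele class groups of the finite separable extensions of $\KK$. By class field theory, $H^1(\Gamma_\KK,Y)=H^3(\Gamma_\KK,Y)=0$, and there is an injection $\inv:H^2(\Gamma_\KK,Y)\to\QQ/\ZZ$, which is bijective unless $\KK$ is $\RR$ or $\CC$. We will use the following part of Tate's duality theorems \cite[Theorems I.2.1, I.2.13 and I.4.6]{Mil}, valid for any finite module $A$ and in any characteristic. The pairings
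\[
\Ext^r_{\Gamma_\KK}(A,Y)\times H^{2-r}(\KK,A)\to H^2(\Gamma_\KK,Y)\to\QQ/\ZZ
\]
have these properties:
\begin{enumerate}
\item[(D0)] no nonzero element of $H^2(\KK,A)$ is orthogonal to all of $\Hom_{\Gamma_\KK}(A,Y)$;
\item[(D1)] $\Ext^1_{\Gamma_\KK}(A,Y)\to H^1(\KK,A)^*$ is bijective;
\item[(D2)] $\Ext^2_{\Gamma_\KK}(A,Y)\to H^0(\KK,A)^*$ is injective.
\end{enumerate}

\begin{lemma}\label{lm:duality}
The image of $\ve_\KK:\Hom_{\Gamma_\KK}(A,Y)\to H^2(\Gamma_\KK,Y)$ has order $o(\ve_\KK)$. The map $\Ext^2_{\Gamma_\KK}(N,Y)\to\Lambda(\KK)^*$ is injective, and it is bijective unless $\KK$ is $\RR$ or $\CC$.
\end{lemma}

\begin{proof}
Let $n=o(\ve_\KK)$. The image $Z$ in question embeds in $\QQ/\ZZ$, and by (D0) its exponent is exactly $n$. So $\inv(Z)=\frac1n\ZZ/\ZZ$. From \eqref{eq:second} we get the exact sequence
\[
0\to H^2(\Gamma_\KK,Y)/Z\to\Ext^2_{\Gamma_\KK}(N,Y)\to\Ext^1_{\Gamma_\KK}(A,Y)\to0.
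\]
Since the Yoneda product is associative, the pairings map it to the dual of \eqref{eq:Lambda},
\[
0\to(n\ZZ)^*\to\Lambda(\KK)^*\to H^1(\KK,A)^*\to0,
\]
and the squares commute up to sign. The left map sends $y$ to the character $n\mapsto n\inv(y)$. It is injective, and it is surjective whenever $\inv$ is. The right map is bijective by (D1).
\end{proof}

If $\KK$ is local and $y\in B_0(\KK)$, we call the corresponding character $\inv(y)\in\Lambda(\KK)^*$ the \emph{Hasse invariant} of $y$.

\begin{theorem}\label{th:local}
Let $\FF$ be a local field and let $\alpha\in\Hom_Q(M,\LL^\times)$. A marked graded-division algebra of type $(\LL,\theta)$ with invariant $\alpha$ exists if and only if
\[
\alpha\circ\eta\circ a=0\ \text{ in }H^2(Q,\LL^\times)\quad\text{for all }a\in A^Q.
\]
Suppose that one such algebra $\cD^0$ exists.
\begin{enumerate}
\item[(i)] The algebras $\cD$ with invariant $\alpha$ are determined up to marked isomorphism by $\inv([\cD]-[\cD^0])$. If $\FF$ is nonarchimedean, every character of $\Lambda(\FF)$ occurs.
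\item[(ii)] Let $\FF$ be nonarchimedean, with valuation ring $\mathcal{O}$. Then every central division $\LL$-algebra $\Delta$ occurs as $\cD_e$ for some $\cD$ with invariant $\alpha$. If $\chr\FF\nmid|A|$, the number of these $\cD$, up to marked isomorphism, is
\[
\frac{[\LL:\FF]}{o(\ve)}\cdot|A^Q|\cdot|\Hom_Q(A,\LL^\times)|\cdot\bigl[\mathcal{O}:|A|\,\mathcal{O}\bigr].
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The existence criterion follows from Theorem \ref{th:general}, (D2) and the injectivity of $H^2(Q,\LL^\times)\to\Br(\FF)$. Part (i) is Lemma \ref{lm:duality}.

For (ii), recall that $[\cD_e]$ is the restriction of $[\cD]$ to $\Gamma_\LL$. The map $\Br(\FF)\to\Br(\LL)$ is surjective, with kernel of order $[\LL:\FF]$. By \eqref{eq:B0} and Lemma \ref{lm:duality}, the restriction $B_0(\FF)\to\Br(\LL)$ is therefore surjective, and its kernel is an extension of $H^1(\FF,\wh A)$ by a group of order $[\LL:\FF]/o(\ve)$. If $\chr\FF\nmid|A|$, Tate's Euler characteristic formula \cite[Theorem I.2.8]{Mil} states that
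\[
|H^1(\FF,\wh A)|=|\wh A(\FF)|\cdot|H^2(\FF,\wh A)|\cdot\bigl[\mathcal{O}:|A|\,\mathcal{O}\bigr],
\]
and $H^2(\FF,\wh A)$ is dual to $A^Q$ by \cite[Theorem I.2.1]{Mil}.
\end{proof}

\begin{example}
Let $T$ be the quaternion group of order $8$, let $K$ be its center, and let $\LL$ be the biquadratic extension of $\FF=\QQ_p$, $p$ odd. Here $M=0$, and $\ve=0$ if and only if $\QQ_p$ has a Galois extension with group $T$, that is, if and only if $p\equiv3\pmod4$. So each $\Delta$ is the identity component of exactly $16$ marked algebras of type $(\LL,\theta)$ if $p\equiv3\pmod4$, and of exactly $8$ if $p\equiv1\pmod4$.
\end{example}

\section{The global case}\label{se:global}

From now on, $\FF$ is a global field. For a place $v$ of $\FF$, we write $\Gamma_v$, $\ve_v$ and $x_v$ instead of $\Gamma_{\FF_v}$, $\ve_{\FF_v}$ and $x_{\FF_v}$, and we put $\EE_v\bydef\EE\ot_\FF\FF_v$. Let $J_\EE$ be the id\`ele group of $\EE$, $J=\varinjlim J_\EE$, and $C=J/\FF_s^\times$. Recall that $H^1(\Gamma_\EE,J)=0$, that $H^2(\Gamma,J)=\bigoplus_v\Br(\FF_v)$, and that $\Br(\FF)$ embeds in the latter group.

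For finite $v$, let $U_{\EE,v}$ be the group of units of the ring of integers of $\EE_v$. If $v$ is unramified in $\EE$, this Galois module is cohomologically trivial. It is also a direct summand of $\EE_v^\times$, because a uniformizer of $\FF_v$ is a uniformizer in each factor of $\EE_v$. In particular, for $v$ unramified in $\LL$,
\[
H^2(T,U_{\LL,v})\subset H^2(T,\LL_v^\times)\subset B(\FF_v).
\]
We call the elements of the first group \emph{unramified}, and write $\prod'_v$ for the group of families whose components are unramified for almost all $v$. For $v$ unramified in $\LL$ we also have $\ve_v=0$, since a Frobenius element can be lifted to $T$.

\begin{lemma}\label{lm:adelic}
The projections to the completions give isomorphisms
\begin{gather*}
H^2(\Pi,J)\simeq{\prod_v}'B(\FF_v),\qquad\Ext^2_\Gamma(N,J)\simeq{\prod_v}'B_0(\FF_v),\\
\Hom_\Gamma(A,J)\simeq\prod_v\wh A(\FF_v),
\end{gather*}
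and an injection $\Ext^1_\Gamma(A,J)\to\prod_vH^1(\FF_v,\wh A)$.
\end{lemma}

\begin{proof}
The group $H^2(T_\EE,J_\EE)$ is the direct limit, over large finite sets $S$ of places, of
\[
\prod_{v\in S}H^2(T_\EE,\EE_v^\times)\times\prod_{v\notin S}H^2(T_\EE,U_{\EE,v}).
\]
For $v$ unramified in $\EE$, cohomological triviality gives $H^2(T_\EE,U_{\EE,v})=H^2(T,U_{\LL,v})$. So $H^2(T_\EE,J_\EE)$ consists of the families in $\prod'_vB(\FF_v)$ all of whose components lie in $H^2(T_\EE,\EE_v^\times)$. By Krasner's lemma, $B(\FF_v)$ is the union of these subgroups as $\EE$ varies. Passing to the limit, we get the first isomorphism.

The third isomorphism holds because roots of unity are units. It holds equally for $M$ in place of $A$, and then \eqref{eq:first} gives the second.

Finally, $\Ext^1_\Gamma(A,J)=\Ext^1_Q(A,J_\LL)$, since $H^1(\Gamma_\LL,J)=0$. Similarly, $H^1(\FF_v,\wh A)=\Ext^1_Q(A,\LL_v^\times)$. The functor $\Ext^1_Q(A,-)$ commutes with products and direct limits, and $U_{\LL,v}$ is a direct summand of $\LL_v^\times$ for almost all $v$. This proves the injectivity.
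\end{proof}

Define
\begin{align*}
\Sha(\LL,\theta)&\bydef\ker\Bigl(B(\FF)\to\prod_vB(\FF_v)\Bigr),\\
\Sha^1(\FF,\wh A)&\bydef\ker\Bigl(H^1(\FF,\wh A)\to\prod_vH^1(\FF_v,\wh A)\Bigr).
\end{align*}
Extension of scalars does not change $\alpha$, so $\Sha(\LL,\theta)\subset B_0(\FF)$. An element of $\Sha(\LL,\theta)$ vanishes in $H^2(\Pi,J)$, so it restricts to zero in $\Br(\LL)\subset H^2(\Gamma_\LL,J)$. The inflation-restriction sequence for $\Pi/\Gamma_\LL=T$ now shows that
\begin{equation}\label{eq:sha}
\Sha(\LL,\theta)=\ker\bigl(H^2(T,\LL^\times)\to H^2(T,J_\LL)\bigr).
\end{equation}
Lemma \ref{lm:adelic} also yields the exact sequence
\begin{equation}\label{eq:sha1}
0\to\wh A(\FF)\to\Hom_\Gamma(A,J)\xrightarrow{j}\Hom_\Gamma(A,C)\to\Sha^1(\FF,\wh A)\to0.
\end{equation}
The group $\Sha^1(\FF,\wh A)$ is finite. For the part prime to the characteristic, this is \cite[Theorem I.4.10]{Mil}. If $p=\chr\FF>0$, the $p$-part is zero. Indeed, an element of a global field of characteristic $p$ that is a $p$-th power in a completion is itself a $p$-th power, so $C$ has no $p$-torsion.

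We can now prove our main result.

\begin{theorem}\label{th:global}
Let $\FF$ be a global field, $T$ a finite group, $(\LL,\theta)$ a type, and $\alpha\in\Hom_Q(M,\LL^\times)$. A marked graded-division algebra of type $(\LL,\theta)$ with invariant $\alpha$ exists if and only if $\alpha\circ\eta=0$ in $H^2(\FF,\wh A)$. Suppose that one such algebra $\cD^0$ exists, and let $y_v\in B_0(\FF_v)$ be given for all $v$.
\begin{enumerate}
\item[(i)] There exists $\cD$ with $[\cD]_v=[\cD^0]_v+y_v$ for all $v$ if and only if almost all $y_v$ are unramified and
\[
\sum_v\inv(y_v)(\lambda_v)=0\quad\text{for all }\lambda\in\Lambda(\FF).
\]
Every $\cD$ with invariant $\alpha$ arises from such a family.
\item[(ii)] When these conditions hold, the number of such $\cD$, up to marked isomorphism, is
\begin{equation}\label{eq:h}
|\Sha(\LL,\theta)|=|\Sha^1(\FF,\wh A)|\cdot\frac{\prod_vo(\ve_v)}{o(\ve)\,|\wh A(\FF)\ve|}.
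\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
The existence criterion and the last assertion of (i) are contained in Theorem \ref{th:general}. Apply $\Ext_\Gamma(N,-)$ to $1\to\FF_s^\times\to J\to C\to1$. By Lemmas \ref{lm:adelic} and \ref{lm:duality}, we get the exact sequence
\begin{equation}\label{eq:long}
\Ext^1_\Gamma(N,J)\to\Ext^1_\Gamma(N,C)\to B_0(\FF)\to{\prod_v}'B_0(\FF_v)\to\Lambda(\FF)^*.
\end{equation}
Let $y=(y_v)\in\Ext^2_\Gamma(N,J)$ and $\lambda\in\Lambda(\FF)$. The element $y\circ\lambda$ of $H^2(\Gamma,J)=\bigoplus_v\Br(\FF_v)$ has components $y_v\circ\lambda_v$, and the invariant of its image in $H^2(\Gamma,C)$ is the sum of their invariants. So the sum in (i) is finite and describes the last map of \eqref{eq:long}. This proves (i).

The algebras in (ii) form a coset of $\Sha(\LL,\theta)$, so it remains to prove \eqref{eq:h}. Put $V=\Hom_\Gamma(A,J)$ and $U=\Hom_\Gamma(A,C)$. Let $V_0$ and $U_0$ be the kernels of $\ve:V\to H^2(\Gamma,J)$ and $\ve:U\to H^2(\Gamma,C)$. Since $H^1(\Gamma,J)=H^1(\Gamma,C)=0$, sequence \eqref{eq:second} identifies the first map of \eqref{eq:long} with $j:V_0\to U_0$. Hence
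\[
|\Sha(\LL,\theta)|=[U_0:jV_0]=\frac{[U:jV]\,[jV:jV_0]}{[U:U_0]}.
\]
By \eqref{eq:sha1}, $[U:jV]=|\Sha^1(\FF,\wh A)|$. Lemma \ref{lm:duality} for $\FF$ gives $[U:U_0]=o(\ve)$. The same lemma for the fields $\FF_v$ gives $[V:V_0]=\prod_vo(\ve_v)$, because $V=\prod_v\wh A(\FF_v)$. As $\Br(\FF)$ embeds in $H^2(\Gamma,J)$, the image of $\ker j=\wh A(\FF)$ in $V/V_0$ has order $|\wh A(\FF)\ve|$. Therefore
\[
[jV:jV_0]=[V:V_0+\wh A(\FF)]=\frac{\prod_vo(\ve_v)}{|\wh A(\FF)\ve|},
\]
and \eqref{eq:h} follows.
\end{proof}

For $K=\{e\}$ we have $\Lambda(\FF)=\ZZ$, and Theorem \ref{th:global} becomes the theorem of Albert, Brauer, Hasse and Noether together with Hasse's reciprocity law. In general, neither isomorphism nor existence can be tested locally, as the next two examples show.

\begin{example}\label{ex:Z4}
Let $T=\ZZ_4$ and $\LL=\FF(\sqrt d)$, with $\chr\FF\ne2$. Then $A=\ZZ_2$, $\Sha^1(\FF,\wh A)=0$, and $\ve$ is the class of the quaternion algebra $(d,-1)$. If this algebra ramifies at $r>0$ places, \eqref{eq:h} gives $|\Sha(\LL,\theta)|=2^{r-2}$.

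The failure can be seen directly. Take $\FF=\QQ$ and $d=-21$, so that $r=4$. For $a\in\QQ^\times$, let $\cD(a)=\bigoplus_{i=0}^3\LL X^i$, with $X\lambda=\bar\lambda X$ and $X^4=a$. Since $(\lambda X)^4=(\lambda\bar\lambda)^2a$, the algebras $\cD(4)$ and $\cD(1)$ are graded-isomorphic over a field $\KK\supset\QQ$ if and only if $x^2+21y^2$ represents $2$ or $-2$ over $\KK$. This form represents $-2$ over $\QQ_2$ and $\QQ_3$, and it represents $2$ over all other completions. Over $\QQ$ it represents neither.
\end{example}

\begin{example}
Let $\FF=\QQ(\sqrt7)$. The number $16$ is an $8$-th power in every $\FF_v$ but not in $\FF$, so $\Sha^1(\FF,\mu_8)\ne0$. By Poitou--Tate duality \cite[Theorem I.4.10]{Mil}, there is a nonzero $\xi\in H^2(\FF,\ZZ_8)$ with $\xi_v=0$ for all $v$. Choose $\LL\supset\mu_8$ so that $\xi$ is inflated from the class of a central extension $T_1$ of $Q$ by $\ZZ_8$. Let $T=\mu_8\rtimes T_1$, where $T_1$ acts through $Q$, so that $K=\mu_8\times\ZZ_8$. Let $\alpha$ be induced by the $Q$-equivariant cocycle $\tau((\zeta,i),(\zeta',i'))=(\zeta')^i$.

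For every $v$ we have $\Pi(\FF_v)\simeq K\rtimes\Gamma_v$, so $\tau$ extends to $\Pi(\FF_v)$ and $\alpha$ comes from $B(\FF_v)$. Suppose that $\alpha$ came from an extension $\wt\Pi$ of $\Pi$ by $\FF_s^\times$. Conjugation gives an action of $\Pi/\mu_8=T_1\times_Q\Gamma$ on the set of the eight homomorphic sections $\mu_8\to\wt\Pi$. By the choice of $\alpha$, the subgroup $\ZZ_8$ acts simply transitively. The stabilizer of a section is then a complement to $\ZZ_8$, contrary to $\xi\ne0$. So no graded-division algebra of type $(\LL,\theta)$ has invariant $\alpha$.
\end{example}

\section{The Hasse principle}\label{se:hasse}

\begin{definition}
The \emph{genus} of a $G$-graded-division algebra $\cD$ over $\FF$ is the set of graded-isomorphism classes of graded-division algebras $\cD'$ such that $\cD'\ot_\FF\FF_v$ is graded-isomorphic to $\cD\ot_\FF\FF_v$ for all $v$.
\end{definition}

No markings are involved in this definition. The support $T$, the subgroup $K$ and the algebra $\LL_v$ with its $T$-action can be read off from $\cD\ot_\FF\FF_v$. A Galois extension is determined by its completely split places, so $T$, $K$ and $\LL$ are constant in a genus.

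\begin{proposition}\label{pr:genus}
If $\cD$ has abelian support and type $(\LL,\theta)$, then the number of elements in its genus is given by \eqref{eq:h}.
\end{proposition}

\begin{proof}
As $T/K$ is abelian, the $T$-algebra $\LL_v$ determines the restriction to $\Gamma_v$ of the homomorphism $\Gamma\to Q\simeq T/K$. By Chebotarev's theorem, all members of the genus have the same type. By \eqref{eq:sha}, all algebras in the coset $[\cD]+\Sha(\LL,\theta)$ have the same identity component, and hence the same dimension. Lemma \ref{lm:abelian} and Theorem \ref{th:group}(c) now identify the genus with this coset.
\end{proof}

\begin{theorem}\label{th:hasse}
Let $\FF$ be a global field and let $G$ be a finite group. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] For every prime $p\ne\chr\FF$, the Sylow $p$-subgroups of $G$ are abelian, and their exponent $p^k$ satisfies $\mu_{p^k}\subset\FF(\mu_p)$.
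\item[(ii)] Any two marked graded-division algebras of the same type, with support in $G$, that are marked-isomorphic over every $\FF_v$ are marked-isomorphic over $\FF$.
\end{enumerate}
If $\chr\FF\nmid|G|$, they are equivalent to
\begin{enumerate}
\item[(iii)] The genera of $G$-graded-division algebras over $\FF$ have bounded size.
\end{enumerate}
If $G$ is abelian, then in any characteristic \textup{(i)} and \textup{(ii)} are equivalent to
\begin{enumerate}
\item[(iv)] Every genus of $G$-graded-division algebras over $\FF$ has one element.
\end{enumerate}
\end{theorem}

We first isolate the way in which (i) is used.

\begin{lemma}\label{lm:sylow}
Assume \textup{(i)}. Let $(\LL,\theta)$ be a type for $T\subset G$, let $P$ be a $p$-subgroup of $T$, and let $\FF'=\LL^{\theta(P)}$. Denote by $A'$ and $\ve'$ the module and the class attached to the type $(\LL,\theta|_P)$ over $\FF'$. Then $\ve'_u=0$ for all places $u$ of $\FF'$, and $\Sha(\LL,\theta|_P)=0$.
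\end{lemma}

\begin{proof}
By Lemma \ref{lm:duality} and \eqref{eq:h}, it suffices to show that $\wh{A'}(\FF'_u)\ve'_u=0$ for all $u$ and that $\Sha^1(\FF',\wh{A'})=0$. If $p=\chr\FF$, then $\wh{A'}(\FF'_u)=0$, and the second equality was noted after \eqref{eq:sha1}.

Let $p\ne\chr\FF$. Then $P$ is abelian, so the Galois action on $A'=P\cap K$ is trivial and $\wh{A'}(\FF'_u)=\Hom(A',(\FF'_u)^\times)$. If this group is nonzero, then $\FF'_u$ contains $\mu_p$, and hence $\mu_{p^k}$. In that case every character $A'\to(\FF'_u)^\times$ extends to $P$, and therefore kills $\ve'_u$. Next, the Galois action on $\wh{A'}$ becomes trivial over $\FF'(\mu_p)$, so $\Sha^1(\FF'(\mu_p),\wh{A'})=0$ by Chebotarev's theorem. Restriction to $\FF'(\mu_p)$ is injective on $H^1(\FF',\wh{A'})$, because the degree is prime to $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hasse}]
By Theorem \ref{th:group}(c) and \eqref{eq:sha}, condition (ii) says that $\Sha(\LL,\theta)=0$ for all $T\subset G$ and all types.

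\smallskip

\emph{Condition \textup{(i)} implies \textup{(ii)}, and also \textup{(iv)} if $G$ is abelian.} Let $P$ be a Sylow $p$-subgroup of $T$. By \eqref{eq:sha}, restriction embeds the $p$-primary part of $\Sha(\LL,\theta)$ in $\Sha(\LL,\theta|_P)$, which is zero by Lemma \ref{lm:sylow}. This gives (ii), and Proposition \ref{pr:genus} gives (iv).

\smallskip

\emph{If \textup{(i)} fails, then \textup{(ii)}, \textup{(iii)} and \textup{(iv)} fail.} Suppose (i) fails at $p$, and let $r\ge1$. We will find a $p$-subgroup $T\subset G$ and a type such that $\ve_v\ne0$ at $r$ places. We use only finite places $v$ of residue characteristic different from $p$, and write $q_v$ for the order of the residue field. By the Grunwald--Wang theorem \cite[Chapter X]{AT}, whose special case does not arise for prime exponent, homomorphisms $\Gamma_v\to\ZZ_p$ given at finitely many places always come from a homomorphism $\Gamma\to\ZZ_p$. (Here $\ZZ_p$ is the cyclic group of order $p$.)

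Suppose first that $\mu_{p^k}\not\subset\FF(\mu_p)$. Let $T$ be cyclic of order $p^k$ and let $K$ be its subgroup of index $p$. By Chebotarev's theorem, there are $r$ places with $q_v\equiv1\pmod p$ and $q_v\not\equiv1\pmod{p^k}$. Choose an epimorphism $\Gamma\to T/K$ that is ramified at all of them. It defines a type. At one of these places, a lifting $\Gamma_v\to T$ would map the inertia group onto $T$, which forces $p^k\mid q_v-1$. So $\ve_v\ne0$.

Suppose next that the Sylow $p$-subgroups are not abelian. Let $T$ be a minimal nonabelian $p$-subgroup and let $K$ be its Frattini subgroup. Then $K$ is abelian and $T/K\simeq\ZZ_p^2$. Choose $r$ places with $q_v\equiv1\pmod{|T|}$, and a homomorphism $\Gamma\to T/K$ that is surjective on each of these $\Gamma_v$. A lifting $\Gamma_v\to T$ would be surjective and tamely ramified. Then $T$ would be generated by elements $s$ and $t$ with $sts^{-1}=t^{q_v}=t$, which is impossible. So again $\ve_v\ne0$.

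In both cases \eqref{eq:h} gives $|\Sha(\LL,\theta)|\ge p^r/|K|^2$. The algebras in $\Sha(\LL,\theta)$ all have identity component $\LL$, so they lie in one genus by Theorem \ref{th:group}(c). By Remark \ref{re:unmark}, this genus has at least $p^r/(|K|^2|Q|)$ elements, and $r$ is arbitrary.

\smallskip

\emph{Condition \textup{(i)} implies \textup{(iii)} if $\chr\FF\nmid|G|$.} Below, ``bounded'' means bounded in terms of $|G|$. Choose a marked representative for each member of a genus. There are at most $|\Aut(Q)|$ possibilities for $\theta$ and at most $|M|$ for $\alpha$. It therefore suffices to bound the number of members with given $\theta$ and $\alpha$. Fix one of them, $\cD$. For any other, $\cD'$, let $y(\cD')\in H^1(\FF,\wh A)$ be the image of $[\cD']-[\cD]\in B_0(\FF)$. We show that $y$ has bounded image and is injective.

\emph{Step 1: the image is bounded.} Let $\cC=\LL^\tau K$ and $\cC'=\LL^{\tau'}K$ be as in \eqref{eq:DK}. If $\sigma\in Q$ and $\sigma\circ\alpha=\alpha$, then the class of $(\sigma\circ\tau)/\tau$ lies in the subgroup $\Ext_\ZZ(A,\LL^\times)$ of $H^2(K,\LL^\times)$. It is thus killed by a separable radical extension of $\LL$ of degree at most $|A|$. Hence there is a Galois extension $\EE/\FF$ of bounded degree, independent of $\cD'$, that contains $\LL$ and $\mu_{|G|}$ and kills all these classes.

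Let $v$ split completely in $\EE$, so that our fixed embedding gives $\EE\subset\FF_v$. A graded-isomorphism $\cD'\ot_\FF\FF_v\to\cD\ot_\FF\FF_v$ restricts to the centralizers of the identity components:
\[
\prod_{\sigma\in Q}\FF_v^{\sigma\circ\tau'}K\simeq\prod_{\sigma\in Q}\FF_v^{\sigma\circ\tau}K.
\]
So $\tau'$ is cohomologous over $\FF_v$ to $\sigma\circ\tau$ for some $\sigma$. Evaluating on $M$, we get $\alpha=\sigma\circ\alpha$. By the choice of $\EE$, the cocycles $\tau'$ and $\tau$ are then cohomologous over $\FF_v$. Since $\Pi(\FF_v)=K\times\Gamma_v$, Theorem \ref{th:group}(b) shows that $[\cD']_v-[\cD]_v$ comes from $\Br(\FF_v)$, that is, $y(\cD')_v=0$.

The restriction of $y(\cD')$ to $\Gamma_\EE$ is therefore a homomorphism $\Gamma_\EE\to\wh A$ that vanishes on the decomposition groups at a set of places of $\EE$ of density one. By Chebotarev's theorem it is zero. So $y(\cD')$ lies in the group $H^1(\Gal(\EE/\FF),\wh A)$, whose order is bounded.

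\emph{Step 2: injectivity.} Changing notation, let $\cD$ and $\cD'$ be two members with the same value of $y$. By \eqref{eq:B0} and Theorem \ref{th:group}(a), $\cD'$ is similar to $\cD\ot_\FF\cA$ for a central simple $\FF$-algebra $\cA$, say of degree $n$. Since $\dim\cD=\dim\cD'$, we have $\cD\ot_\FF\cA\simeq M_n(\cD')$. It suffices to prove that the $p$-primary part of $[\cA]_v\in\Br(\FF_v)$ is zero for every place $v$ and every prime $p$, because then $\cA$ is split and $[\cD']=[\cD]$.

By the definition of the genus, there is a graded-isomorphism
\[
\vp:(\cD\ot_\FF\cA)\ot_\FF\FF_v\to M_n(\cD)\ot_\FF\FF_v.
\]
It induces an $\FF_v$-automorphism $z$ of $\LL_v$ that commutes with $T$. Applying $\vp$ to one tensor factor at a time, we obtain an isomorphism of the same kind for $\cA^{\ot m}$, which induces $z^m$. Take for $m$ the prime-to-$p$ part of $o(z)$. Replacing $\cA$ by $\cA^{\ot m}$ does not affect what we have to prove at $v$ and $p$, so we may assume that $o(z)$ is a power of $p$.

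Let $P$ be a Sylow $p$-subgroup of $T$ and let $\FF'=\LL^{\theta(P)}$. The automorphism $z$ preserves $\LL_v^{\theta(P)}=\prod_{u\mid v}\FF'_u$, whose dimension over $\FF_v$ is prime to $p$. Hence $z$ preserves some factor $\FF'_u$ of degree prime to $p$. The order of $z$ on this factor divides the degree, so $z$ acts trivially on it. Since $\FF'$ is central in $\cD_P$, the map $\vp$ restricts to a graded-isomorphism of $\FF'_u$-algebras
\[
(\cD_P\ot_\FF\cA)\ot_{\FF'}\FF'_u\to M_n(\cD_P)\ot_{\FF'}\FF'_u.
\]
Here $\cD_P$ is a marked algebra of type $(\LL,\theta|_P)$ over $\FF'$, and $P$ is abelian. By Lemma \ref{lm:abelian} and Theorem \ref{th:group}(a),(c), the class of $\cA\ot_\FF\FF'_u$ inflates to zero in the group $B(\FF'_u)$ of this type. By \eqref{eq:second}, the kernel of this inflation is $\wh{A'}(\FF'_u)\ve'_u$, which is zero by Lemma \ref{lm:sylow}. So $[\cA]_v$ is split by an extension of degree prime to $p$, as required.
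\end{proof}

\begin{example}
Over $\QQ$, condition (i) says that all Sylow subgroups of $G$ are elementary abelian. It holds for $S_3$, $A_4$ and $A_5$, and it fails for $\ZZ_4$, $\ZZ_9$ and $S_4$. In particular, for finite abelian $G$, the rational $G$-graded-division algebras are all determined by their completions if and only if the exponent of $G$ is square-free. If $G$ has a nonabelian Sylow subgroup, there are arbitrarily large genera over every number field.
\end{example}

\end{document}
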